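\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Odd}{\mathcal{O}}
\newcommand{\bdd}{\partial}

\begin{document}

\title{Flipping bridge surfaces and counting pairs of pants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Johnson and Tomova that a bridge surface $\Sigma$ with $\chi(\Sigma)\leq -4$ has flip Euler characteristic at least $\min\{2-2\chi(\Sigma),d(\Sigma,T)\}$. Both terms come from one count of pairs of pants. The proof uses no graphics, no Cerf theory and no classification of incompressible surfaces.
\end{abstract}

\maketitle

\section{Introduction}

By the Reidemeister--Singer theorem, the two sides of a Heegaard surface can be exchanged by an isotopy after enough stabilizations. Hass, Thompson and Thurston~\cite{HTT} found surfaces whose genus has to be doubled first, and Johnson~\cite{J} showed that high distance forces this. Johnson and Tomova~\cite{JT} extended Johnson's bound to bridge surfaces. We give a simpler proof of their theorem.

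Let $T$ be a properly embedded tangle in a compact orientable 3-manifold $M$. A \emph{bridge surface} for $(M,T)$ is a closed connected surface $\Sigma$ that cuts $M$ into compression bodies $H^+$ and $H^-$, each meeting $T$ in trivial arcs. The points of $\Sigma\cap T$ count as punctures in $\chi(\Sigma)$. A \emph{bridge splitting} is a bridge surface with an ordering of its sides. The \emph{flip Euler characteristic} of $\Sigma$ is the least value of $2-\chi(\Sigma')$ over the bridge splittings $\Sigma'$ that can be obtained from both orderings of $\Sigma$ by stabilization, perturbation and isotopy. The distance $d(\Sigma,T)$ is recalled in Section~\ref{sec:prel}.

\begin{thm}[Johnson--Tomova]\label{thm:flip}
If $\Sigma$ is a bridge surface for $(M,T)$ and $\chi(\Sigma)\leq -4$, then its flip Euler characteristic is at least
\[
\min\{2-2\chi(\Sigma),\ d(\Sigma,T)\}.
\]
\end{thm}

This is \cite[Theorem 1.1]{JT}, without the assumptions made there that $T$ is prime and $M$ is irreducible. For bridge spheres of high distance the bound is attained.

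\begin{cor}\label{cor:flip}
Let $\Sigma$ be a bridge sphere with $b\geq 3$ bridges for a knot $T\subset S^3$, and suppose $d(\Sigma,T)\geq 4b-2$. The smallest common perturbation of the two orderings of $\Sigma$ has $2b-1$ bridges.
\end{cor}

Two differences from the arXiv text of \cite{JT} need comment. The theorem is printed there with a maximum. This is a misprint: the argument given there proves the minimum, and the maximum is ruled out by Corollary~\ref{cor:flip}, since for each $b\geq3$ the distance can be arbitrarily large~\cite{IS}. Also, \cite[Corollary 1.2]{JT} has $2b$ in place of $2b-1$. The theorem yields only $2b-1$, and we construct a sphere realizing that number. We do not treat the separate result of \cite{JT} on connected sums.

Our outline is that of \cite{J,JT}: a sweep-out that is turned over must at some moment either span a fixed sweep-out in both directions or split it. Those papers, like the later work \cite{IK}, follow a generic path of Rubinstein--Scharlemann graphics~\cite{RS} and examine its degenerate moments. In \cite{JT} the two alternatives then need separate arguments, one of which rests on the classification of c-incompressible surfaces in a product.

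We make two changes. First, we measure the part of a level lying below a surface by an additive weight. Each change of weight uses up a pair of pants in the surface (Lemma~\ref{lem:count}), and this gives both terms of the theorem. Second, we prove the distance bound for surfaces with arbitrarily degenerate tangencies (Lemma~\ref{lem:order}). The flipping isotopy can therefore be used as it is given. The only tools are Sard's theorem, Morse functions on a single surface and an innermost disk argument.

Bounding distance by counting saddles goes back to Hartshorn~\cite{H}, Bachman and Schleimer~\cite{BS} and Scharlemann and Tomova~\cite{ST}, and our choice of first and last levels in Theorem~\ref{thm:split} is close to Li's~\cite{L}. Corollary~\ref{cor:span} is deduced as in \cite{J}. Reordering critical points is classical (see \cite{BP}), and the count showing that our reordering never gets stuck resembles \cite[Lemma 4.3]{JT}.

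Section~\ref{sec:prel} introduces the weight and the counting lemma. Sections~\ref{sec:span} and~\ref{sec:split} derive the two bounds, and Section~\ref{sec:flip} proves Theorem~\ref{thm:flip} and Corollary~\ref{cor:flip}.

\section{Preliminaries}\label{sec:prel}

\subsection{Surfaces and distance}
We work smoothly. Surfaces in $M$ are transverse to $T$ and remain so during isotopies, which therefore extend to ambient isotopies of $(M,T)$. Each puncture lowers $\chi$ by one. Disks and annuli are unpunctured unless we say otherwise, and a once-punctured annulus counts as a pair of pants. A simple closed curve in a surface is \emph{trivial} if it bounds a disk, and \emph{essential} if it bounds neither a disk nor a once-punctured disk.

Stabilization adds a trivial handle to a bridge surface, and perturbation adds a cancelling pair of bridges. Both take place in a small ball. Neither these moves nor isotopy can carry a component of $\bdd M$ to the other side of the surface. So if $\bdd M\neq\emptyset$, no $\Sigma'$ exists and Theorem~\ref{thm:flip} is vacuous. From now on $M$ is closed, $H^\pm$ are handlebodies, and
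\[
n=-\chi(\Sigma)\geq 4.
\]

Let $\V^\pm$ be the set of essential curves in $\Sigma$ that bound disks in $H^\pm-T$, and put $\V=\V^+\cup\V^-$. The \emph{distance} $d(\Sigma,T)$ is the least $k$ for which there are essential curves $c_0,\dots,c_k$ with $c_0\in\V^-$, $c_k\in\V^+$ and consecutive curves disjoint up to isotopy.

\subsection{Sweep-outs}
A \emph{spine} of $H^\pm$ consists of a core graph of the handlebody and one edge running to each arc of $T\cap H^\pm$. A \emph{sweep-out} identifies the complement of the two spines with $\Sigma\times(-1,1)$, so that $T$ is vertical, $\Sigma=\Sigma\times\{0\}$, and the \emph{levels} $\Sigma_t=\Sigma\times\{t\}$ collapse onto the spine of $H^\pm$ as $t\to\pm1$, as in a mapping cylinder. Fix a sweep-out and denote its height function by $f$. We identify subsets of a level with their projections to $\Sigma$.

In the spine of $H^\pm$ choose an edge $e^\pm$ whose meridian lies in $\V^\pm$. A nonseparating edge will do if $\Sigma$ has positive genus, and an edge running to an arc will do otherwise.

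\subsection{The weight of a region}
Let $F$ be a closed connected orientable surface, possibly with punctures, with $\chi(F)<0$. A \emph{region} is a compact subsurface $X\subset F$ whose boundary misses the punctures. Write $X^c$ for the complementary region. A trivial curve $c\subset\bdd X$ bounds a unique disk. Put $\epsilon(c)=1$ if $X$ lies on the side of this disk near $c$, and $\epsilon(c)=-1$ otherwise. The \emph{weight} of $X$ is
\[
w(X)=-\chi(X)+\sum_{c\subset\bdd X\text{ trivial}}\epsilon(c).
\]
Let $\Odd(X)$ be the set of isotopy classes of essential curves that occur an odd number of times in $\bdd X$.

\begin{lemma}\label{lem:weight}
Weight has the following properties.
\begin{enumerate}
\item It is nonnegative and additive under cutting along disjoint curves. Hence it is monotone under inclusion, and $w(X)+w(X^c)=-\chi(F)$.
\item Disks, once-punctured disks and annuli have weight $0$. A pair of pants has weight $1$ if none of its boundary curves is trivial, and weight $0$ otherwise.
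\item If $w(X)=0$, then $\Odd(X)=\emptyset$, and every essential curve of $F$ that lies in $X$ is isotopic to a curve of $\bdd X$.
\item If $\Odd(X)=\emptyset$, then $w(X)=0$ or $w(X^c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Weight is additive because $\chi$ is additive and the two sides of a trivial curve contribute opposite signs. Disks have weight $0$. Let $X$ be connected, and let $\hat X$ be its union with the disk components of $X^c$. Either $\hat X$ is a disk and $w(X)=0$, or $\hat X$ has no trivial boundary curve and $w(X)=-\chi(\hat X)\geq0$. So $w(X)=0$ exactly when $\hat X$ is a disk, a once-punctured disk or an annulus. This gives (1)--(3).

For (4), induct on the number of curves in $\bdd X$, the case $\bdd X=\emptyset$ being clear. If $\bdd X$ is nonempty, it contains an inessential curve or two parallel essential curves. Hence some component of $X$ or $X^c$ is a disk, a once-punctured disk or an annulus. Transferring this component to the other region removes its boundary curves, and changes neither $\Odd(X)$ nor the two weights.
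\end{proof}

\subsection{Spanning and splitting}
Throughout, $S$ denotes a closed connected surface with $\chi(S)<0$ that divides $M$ into a lower side $S^-$ and an upper side $S^+$. An \emph{event} is a point of $S$, off the spines, at which $S$ is tangent to a level or meets $T$. A height $t$ is \emph{regular} if $\Sigma_t$ contains no event. The regular heights form an open set, which is dense by Sard's theorem. For regular $t$ we have the region
\[
X_t=\Sigma_t\cap S^-\subset\Sigma,\qquad \bdd X_t=\Sigma_t\cap S.
\]

Call a region of $\Sigma$ \emph{small} if it has weight $0$ and contains no curve of $\V$. A subregion of a small region is small, and $X$ and $X^c$ are never both small. For regular $t$, the level $\Sigma_t$ is \emph{almost above} $S$ if $X_t$ is small, and \emph{almost below} $S$ if $X_t^c$ is small. Both conditions persist under small changes of $t$ and of $S$. Unlike the corresponding conditions in \cite{J,JT}, they allow essential annuli on the wrong side.

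We say that $S$ \emph{spans} $f$ if some level $\Sigma_x$ is almost below $S$ and some level $\Sigma_y$ is almost above $S$. It spans \emph{positively} if we can take $x<y$, and \emph{negatively} if we can take $x>y$. We say that $S$ \emph{splits} $f$ if no level is almost above or almost below $S$.

\subsection{Counting pairs of pants}\label{sec:morse}
Near an event, $S$ is the graph of a function $h$ on an open subset of $\Sigma$, and $X_t$ is locally $\{h\leq t\}$ or $\{h\geq t\}$. Call the event \emph{growing} in the first case and \emph{shrinking} in the second.

Let $a<b$ be regular. The surface $S$ is in \emph{Morse position} on $[a,b]$ if its events in $\Sigma\times[a,b]$ have distinct heights, and the tangencies among them are nondegenerate and miss $T$. An arbitrarily small isotopy achieves this. A \emph{subdivision} is then a sequence of regular heights $a=t_0<\dots<t_m=b$ with at most one event between neighbors. We abbreviate $X_{t_k}$ to $X_k$.

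At a growing event $X_t$ gains a $0$-, $1$- or $2$-handle or a puncture, and elsewhere it changes by an isotopy. Thus, up to isotopy, $X_{k+1}=X_k\cup R_k$ for a region $R_k$ with boundary $\bdd X_k\sqcup\bdd X_{k+1}$. This region consists of annuli and one other component, a disk or a pair of pants, which is bounded by the curves that take part in the event. In $S$ the same curves bound a piece $Q_k$ of the same type, namely the component of $S\cap f^{-1}[t_k,t_{k+1}]$ containing the event. At a shrinking event the roles of $X_k$ and $X_{k+1}$ are exchanged. Lemma~\ref{lem:weight}, applied to $R_k$, gives:
\begin{itemize}
\item[(A)] $\bdd X_k$ and $\bdd X_{k+1}$ are disjoint up to isotopy, and $w(X_k)$ and $w(X_{k+1})$ differ by at most $1$.
\item[(B)] If $w(X_k)=w(X_{k+1})$, then $\Odd(X_k)=\Odd(X_{k+1})$.
\end{itemize}

Call a regular height $t$ \emph{clean} if no curve of $\bdd X_t$ belongs to $\V$.

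\begin{lemma}\label{lem:count}
Suppose that $a$ and $b$ are clean and that $S$ is in Morse position on $[a,b]$. Then $w(X_k)\neq w(X_{k+1})$ for at most $-\chi(S)$ indices $k$ of a subdivision.
\end{lemma}

\begin{proof}
We claim that a curve of $S\cap\Sigma_{t_k}$ that is nontrivial in $\Sigma$ is nontrivial in $S$. If not, take an innermost disk $D\subset S$ among those bounded by curves of $S\cap(\Sigma_a\cup\Sigma_{t_k}\cup\Sigma_b)$ that are nontrivial in $\Sigma$. Its interior meets $\Sigma_a\cup\Sigma_b$ in curves that are trivial in $\Sigma$. Surgery along innermost disks in these two levels gives a disk $D'\subset M-T$ with $\bdd D'=\bdd D$ whose interior misses both levels.

Since $\bdd D$ is not null-homotopic in $\Sigma-T$, the disk $D'$ cannot lie in $\Sigma\times[a,b]$. So it is properly embedded in the handlebody below $\Sigma_a$ or the one above $\Sigma_b$. Its boundary does not bound a once-punctured disk in that level, because a sphere in a handlebody bounds a ball and so cannot meet $T$ exactly once. Hence $\bdd D\in\V$. This contradicts cleanness and proves the claim.

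Now suppose $w(X_k)\neq w(X_{k+1})$. Then $w(R_k)=1$, so $Q_k$ is a pair of pants whose boundary curves are nontrivial in $\Sigma$. By the claim, $Q_k$ has weight $1$ as a region of $S$. The $Q_k$ are distinct pieces of $S$ cut along disjoint curves, and the total weight of $S$ is $-\chi(S)$.
\end{proof}

\section{Spanning surfaces and Euler characteristic}\label{sec:span}

\begin{thm}\label{thm:span}
If three levels, in order of height, are alternately almost above and almost below $S$, starting with either, then $\chi(S)\leq2\chi(\Sigma)$.
\end{thm}

\begin{proof}
Put $S$ in Morse position between the outer two levels by a small isotopy. Their heights are clean. At the three levels $w(X_t)$ takes the values $0,n,0$ or $n,0,n$, so by (A) it changes at least $2n$ times. Lemma~\ref{lem:count} gives $2n\leq-\chi(S)$.
\end{proof}

\begin{cor}\label{cor:span}
Suppose $S^-\subset S'^-$ and $\chi(S)=\chi(S')$. If one of $S$ and $S'$ spans $f$ positively and the other spans $f$ negatively, then $\chi(S)\leq2\chi(\Sigma)$.
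\end{cor}

\begin{proof}
Choose levels $\Sigma_x$ and $\Sigma_y$ almost below and almost above $S$, and likewise $\Sigma_{x'}$ and $\Sigma_{y'}$ for $S'$, so that $y-x$ and $y'-x'$ have opposite signs. We may take all four heights regular for both surfaces. Subregions of small regions are small, so $\Sigma_x$ is almost below $S'$ and $\Sigma_{y'}$ is almost above $S$. In particular $x\neq y'$.

If $y'-x$ and $y-x$ have opposite signs, then $x$ lies between $y$ and $y'$, and Theorem~\ref{thm:span} applies to $S$. Otherwise $y'-x$ and $y'-x'$ have opposite signs, so $y'$ lies between $x$ and $x'$, and it applies to $S'$.
\end{proof}

\section{Splitting surfaces and distance}\label{sec:split}

Call a region $X\subset\Sigma$ \emph{balanced} if neither $X$ nor $X^c$ is small. Thus $S$ splits $f$ exactly when $X_t$ is balanced for every regular $t$. A small isotopy into Morse position can destroy this property, since new regions appear when simultaneous events are separated. We restore it by choosing the order in which growing and shrinking events occur.

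\begin{lemma}\label{lem:order}
Suppose that $S$ splits $f$, and let $a<b$ be regular. Then $S$ can be isotoped into Morse position on $[a,b]$ so that $X_t$ is balanced for all regular $t\in[a,b]$, and $X_a$ and $X_b$ change only by isotopy.
\end{lemma}

\begin{proof}
The growing events and the shrinking events in $P=\Sigma\times[a,b]$ form two disjoint compact sets. Choose a smooth function $\rho:P\to[0,1]$ that equals $1$ on an open neighborhood $N_1$ of the first set and $0$ on an open neighborhood $N_0$ of the second. By compactness there is a $\delta>0$ such that, for $|\lambda|\leq\delta$, the function $f-\lambda\rho$ has positive vertical derivative and its restriction to $S\cap P$ has no critical point outside $N_0\cup N_1$.

Cut $[a,b]$ at regular heights into intervals of length at most $\delta$. Now put $S$ in Morse position. If the isotopy is small enough, the stated properties of $N_0$, $N_1$ and $\delta$ persist, and the regions at the ends of the intervals change only by isotopy, so they remain balanced. We treat each of the intervals $[\alpha,\beta]$ separately.

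For $u,v\in[\alpha,\beta]$ consider
\[
\Sigma_{u,v}=\{f=\rho u+(1-\rho)v\}.
\]
This is a level set of $f-(u-v)\rho$, and it is the graph of a function $\Sigma\to[\alpha,\beta]$. It agrees with $\Sigma_u$ in $N_1$ and with $\Sigma_v$ in $N_0$, and it is transverse to $S$ elsewhere. So it is transverse to $S$ and misses $S\cap T$, unless $u$ is the height of a growing event or $v$ is the height of a shrinking event.

These exceptional values cut the square $[\alpha,\beta]^2$ into a rectangular grid. On each cell, the projection of $\Sigma_{u,v}\cap S^-$ to $\Sigma$ is constant up to isotopy. By the local description in Section~\ref{sec:morse}, a step to the next cell in the $u$ direction enlarges this region, a step in the $v$ direction shrinks it, and either step changes its weight by at most $1$. The first cell, at $(\alpha,\alpha)$, and the last cell, at $(\beta,\beta)$, have balanced regions.

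\medskip
\textbf{Claim:} From any balanced cell other than the last, some step leads to a balanced cell.

Let $X$ be the region of the cell. If only one step is available, then all remaining steps go in that direction. The new region is then nested between $X$ and the last region, so it is balanced. If both steps are available, they give regions $Y\subset X\subset Z$. Neither $Y^c$ nor $Z$ is small. So if both steps failed, $Y$ and $Z^c$ would be small, and then $n=w(Z)-w(Y)\leq2$. This proves the claim.
\medskip

We obtain a staircase of balanced cells from the first cell to the last. Run a smooth path $(u(\tau),v(\tau))$, $\tau\in[\alpha,\beta]$, through these cells, avoiding the vertices of the grid, with $u',v'>0$ and with $u=v=\tau$ near the ends. The graphs $\Sigma_{u(\tau),v(\tau)}$ rise with speed
\[
\frac{\rho u'+(1-\rho)v'}{1-(u-v)\,\bdd_t\rho}>0.
\]
Moving each of them vertically onto $\Sigma_\tau$ is therefore an isotopy of $(M,T)$, supported in $\Sigma\times(\alpha,\beta)$. It creates no events, and near each event it only reparametrizes height. So it leaves $S$ in Morse position, and afterwards the regions at the regular heights in $[\alpha,\beta]$ are those of the staircase.
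\end{proof}

\begin{thm}\label{thm:split}
If $S$ splits $f$ and contains neither $e^+$ nor $e^-$, then $d(\Sigma,T)\leq2-\chi(S)$.
\end{thm}

\begin{proof}
The surface $S$ misses a neighborhood of an interior point of $e^\pm$, so it misses a meridian of $e^\pm$ in every level close to that spine. Hence there are regular $a<b$ such that $\bdd X_a$ misses a curve of $\V^-$ and $\bdd X_b$ misses a curve of $\V^+$. Apply Lemma~\ref{lem:order} and take a subdivision $t_0<\dots<t_m$.

If $t_k$ is clean, then $\Odd(X_k)\neq\emptyset$. For otherwise $X_k$ or $X_k^c$ has weight $0$ by Lemma~\ref{lem:weight}(4), and is then small by Lemma~\ref{lem:weight}(3). It follows that every $\bdd X_k$, clean or not, contains an essential curve.

Call $k$ \emph{low} if $\bdd X_k$ misses a curve of $\V^-$, and \emph{high} if it misses a curve of $\V^+$. Then $0$ is low and $m$ is high. Let $j$ be the first high index, and let $i$ be the last low index with $i\leq j$. If $i=j$, an essential curve of $\bdd X_i$ shows that $d(\Sigma,T)\leq2$.

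Suppose $i<j$, and let $i\leq k\leq j$. By (A), a curve of $\V^-$ in $\bdd X_k$ would make $k$ and its neighbors low, giving a low index in $(i,j]$. Similarly a curve of $\V^+$ would give a high index in $[i,j)$. So $t_i,\dots,t_j$ are all clean. By (B) we can choose $c_k\in\Odd(X_k)$ for $i\leq k\leq j$ so that $c_{k+1}=c_k$ unless the weight changes. By Lemma~\ref{lem:count}, applied to $[t_i,t_j]$, there are at most $-\chi(S)$ changes, and by (A) each replaces a curve with a disjoint one. Finally $c_i$ misses a curve of $\V^-$ and $c_j$ misses a curve of $\V^+$. Hence $d(\Sigma,T)\leq1-\chi(S)+1$.
\end{proof}

\section{Flipping a bridge surface}\label{sec:flip}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Let $\Sigma'$ be obtained from both orderings of $\Sigma$, and suppose $2-\chi(\Sigma')<d(\Sigma,T)$. We must show that $\chi(\Sigma')\leq2\chi(\Sigma)$. Note that $\chi(\Sigma')\leq\chi(\Sigma)<0$.

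Stabilization and perturbation are local, so $\Sigma'$ has two positions $S_0$ and $S_1$ in $\Sigma\times(-\frac12,\frac12)$, with $\Sigma_{\pm1/2}\subset S_0^\pm$ and $\Sigma_{\pm1/2}\subset S_1^\mp$. Thus $S_0$ spans $f$ positively and $S_1$ spans $f$ negatively. Let $\phi_r$, $r\in[0,1]$, be an isotopy of $(M,T)$ that carries $S_0^\pm$ to $S_1^\pm$. Let $g$ be a sweep-out for $S_0$, and put
\[
S_{r,s}=\phi_r(g^{-1}(s)),\qquad r\in[0,1],\ s\in(-1,1).
\]
Then $S_{0,0}=S_0$ and $S_{1,0}=S_1$, and the lower side of $S_{r,s}$ grows with $s$.

The triples of points that lie on a common $S_{r,s}$ form the image of a smooth map from an $8$-dimensional manifold to the $9$-dimensional manifold $M\times M\times M$. So almost no triple lies on a common $S_{r,s}$. Move the sweep-out $f$ slightly near three interior points of $e^+$, and near three of $e^-$, so that no $S_{r,s}$ contains either edge. By Theorem~\ref{thm:split}, no $S_{r,s}$ splits $f$.

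Fix $r$. Let $A$ be the set of $s$ for which some level is almost above $S_{r,s}$, and let $B$ be the set for which some level is almost below $S_{r,s}$. These sets are open and, as just shown, they cover $(-1,1)$. By Sard's theorem, some level $\Sigma_t$ meets the lower spine of $g\circ\phi_r^{-1}$ in finitely many points. For $s$ near $-1$, the set $\Sigma_t\cap S_{r,s}^-$ lies in the interior of a union of disjoint disks around these points, each with at most one puncture. The same is true at a nearby regular height, so $s\in A$. Likewise $B$ is nonempty. Hence $A$ meets $B$, and some $S_{r,s}$ spans $f$.

It follows that $[0,1]$ is covered by two open sets: the $r$ for which some $S_{r,s}$ spans $f$ positively, and those for which some $S_{r,s}$ spans $f$ negatively. The first contains $0$ and the second contains $1$, so they have a point $r$ in common. Corollary~\ref{cor:span}, applied to the two surfaces at this $r$, gives $\chi(\Sigma')\leq2\chi(\Sigma)$.
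\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flip}]
If a common perturbation has $b'$ bridges, Theorem~\ref{thm:flip} gives $2b'\geq4b-2$.

For the converse we adapt the usual way of flipping a Heegaard surface, which tubes two parallel copies together, by running the tube along $T$. Let $x_1,\dots,x_b\in\Sigma$ be endpoints of the $b$ different arcs of $T\cap H^+$. Let $\Delta$ be a small open once-punctured disk around $x_1$, and put $W=(\Sigma-\Delta)\times[-\frac12,\frac12]$. This ball meets $T$ in $2b-1$ trivial arcs. Its exterior consists of two trivial $b$-string tangles joined along a once-punctured disk, so it is trivial too. Thus $\bdd W$ is a bridge sphere with $2b-1$ bridges.

Take disjoint bridge disks $D_1,\dots,D_b$ above $\Sigma_{1/2}$, where $D_i$ belongs to the arc at $x_i$ and only $D_1$ meets $\overline\Delta\times\{\frac12\}$. For $i\geq2$ choose disjoint arcs $\gamma_i\subset\Sigma-\Delta$ from $x_i$ to $\bdd\Delta$ that otherwise avoid the punctures and $\bdd D_2,\dots,\bdd D_b$. Then $\gamma_i\times[-\frac12,\frac12]$ is a bridge disk in $W$ that meets $D_i$ in a single point of $T$. Undo these $b-1$ disjoint perturbations by adding neighborhoods of $D_2,\dots,D_b$ to $W$.

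What remains outside $W$ and above $\Sigma_{-1/2}$ is a ball that meets $T$ in one trivial arc and meets $\Sigma_{-1/2}$ in $\Delta$. Isotoping across this ball carries the surface to $\Sigma_{-1/2}$ and carries $W$ to its upper side. So $\bdd W$ is a perturbation of $\Sigma$ in which $W$ corresponds to $H^+$. By the same argument with the arcs of $T\cap H^-$, it is also a perturbation of $\Sigma$ in which $W$ corresponds to $H^-$.
\end{proof}

\end{document}
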